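\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\dee}{{\mathrm d}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cE}{{\mathcal E}}

\begin{document}

\title[Eigenfunctions of $Sol$-manifolds]
{Eigenfunctions of $Sol$-manifolds: \\ completeness and arithmetic without estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Bolsinov, Dullin and Veselov
which describes the eigenfunctions, the spectrum and the generic
multiplicities of the Laplace-Beltrami operator on a hyperbolic torus
bundle. Existence and completeness of the eigenfunctions are derived
from a single inclusion of subspaces. Neither decay estimates nor the
completeness of the modified Mathieu functions are used. The
exceptional metrics are shown to lie on countably many hypersurfaces.
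The failure of Poisson statistics is deduced for all values of the
parameters.
\end{abstract}

\maketitle

\section{Introduction}

Separation of variables usually leaves two things to be checked: that
the formal solutions are true eigenfunctions, and that none has been
missed. On a flat torus both are settled by the theory of Fourier
series. On a torus bundle with hyperbolic gluing map $A$, the basic
compact model of Thurston's geometry $Sol$ (see \cite{Scott}), the
variables separate only on an infinite cover. The formal solutions
are then infinite series, and both questions need an answer.

The answer was found by Bolsinov, Dullin and Veselov \cite{BDV}. Their
main result (Theorems 2 and 3 and Corollary 1 there) says that certain
series of modified Mathieu functions, together with the trigonometric
functions of the base, form an eigenbasis, and that for a generic
$Sol$-metric the non-trivial eigenvalues have multiplicities
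$2r(A)N_Q(n)$. Here $N_Q(n)$ counts the representations of $n$ by an
indefinite binary form $Q$, and $r(A)$ is the exponent of $A$ as a power
of a primitive matrix.

The proof in \cite{BDV} treats the two questions separately. For the
first it uses the fast decay of the Mathieu functions. For the second
it proves a decay lemma for the Fourier coefficients of a smooth
function, unfolds a scalar product and appeals to the completeness of
the Mathieu functions. Veselov and Ye \cite{VY} follow a similar scheme
for elliptic gluing maps.

Another route starts from the decomposition of $L_2$ of a solvmanifold
over the orbits in the dual lattice, which goes back to Brezin
\cite{Brezin}; see also Atiyah, Donnelly and Singer \cite{ADS} and the
detailed account by Kath and Ungermann \cite[Section 3.2]{KU}. One
identifies each non-trivial summand with $L_2(\R)$, takes the complete
Mathieu system there, and must then show that the corresponding
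functions on the manifold are smooth eigenfunctions. Lin \cite{Lin}
studies the Laplacian on $Sol$-manifolds through the same Fourier
coefficients, which he places in a Schwartz-type space.

The point of this note is that it is enough to go in one direction.
The formal solutions are orthonormal by Parseval's identity, and by the
same identity every true eigenfunction is a combination of the formal
solutions with its eigenvalue. On a compact manifold this already
forces the formal solutions to be smooth, to satisfy the equation and
to be complete. Thus both decay estimates and the completeness of the
Mathieu functions drop out, and the Laplacian is never applied to a
series. The only global fact we use is that the eigenfunctions of any
closed Riemannian manifold span $L_2$. (Some such fact is also needed
in \cite{BDV}, to justify testing completeness on smooth functions only.)

The separation of variables and the series are taken from \cite{BDV},
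and the use of Parseval's identity along an orbit is standard
\cite{Brezin,KU}. What we contribute is the shorter deduction, and a
proof of the genericity statement, which is asserted in \cite{BDV}
without an argument.

In sections 2 and 3 we fix the notation and count the lattice orbits.
The main result is proved in section 4 (the basis and the spectrum)
and section 5 (the multiplicities). Section 6 contains the application
to level spacings.

\section{$Sol$-manifolds and their Laplacians}

Let $A\in SL(2,\Z)$ have eigenvalues $\lambda=e^{\mu}>1$ and
$\lambda^{-1}$, with eigenvectors $e_u$ and $e_v$. Put $T^2=\R^2/\Z^2$ and
$$
M^3_A=(T^2\times\R)\,/\,(w,z)\sim(Aw,z+1).
$$
The metrics of \cite{BDV} are $\dee s^2=g(A^{-z}\dee w)+\dee z^2$, where
$g$ is any positive definite quadratic form on $\R^2$. As parameters we
take the entries of the matrix
$\left(\begin{smallmatrix}E&F\\F&G\end{smallmatrix}\right)$ inverse to
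the matrix of $g$ in the basis $e_u,e_v$, so that $E,G>0$ and
$|F|<\sqrt{EG}$. Writing $w=ue_u+ve_v$ we have
$$
\Delta=Ee^{2\mu z}\partial_u^2+2F\partial_u\partial_v
+Ge^{-2\mu z}\partial_v^2+\partial_z^2 .
$$
The volume form is a constant multiple of $\dee w\,\dee z$. We normalise
the total volume to 1 and compute scalar products on $T^2\times[0,1]$.

We shall use the spectral theorem in the following form
\cite[Chapter I]{Chavel}: {\it on a closed Riemannian manifold the smooth
eigenfunctions of $\Delta$ span a dense subspace of $L_2$.}

\section{Lattice orbits and binary quadratic forms}

The characters of the fibre are
$$
\chi_\gamma(w)=e^{2\pi i(\gamma,w)}=e^{i(pu+qv)},\qquad \gamma\in\Z^2,
$$
where $p=2\pi(\gamma,e_u)$ and $q=2\pi(\gamma,e_v)$. They satisfy
$\chi_\gamma(Aw)=\chi_{A^*\gamma}(w)$, and the transpose $A^*$ acts by
$(p,q)\mapsto(\lambda p,\lambda^{-1}q)$. Hence the integer form
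$\det(A^*\gamma,\gamma)$ is a non-zero multiple of $pq$. Dividing it by
the greatest common divisor of its coefficients and choosing the sign,
we get a primitive integer form $Q$ with
$$
2pq=\kappa\, Q(\gamma),
$$
where $\kappa>0$ does not depend on the metric.

If $\gamma\neq0$, then the points ${A^*}^j\gamma$, $j\in\Z$, of its orbit
$[\gamma]$ are distinct. Moreover $Q(\gamma)\ne0$, since otherwise these
integer points would accumulate at the origin.

An {\it automorph} of $Q$ is an element of $SL(2,\Z)$ preserving $Q$.
Let $N_Q(n)$ be the number of integer solutions of $Q(\gamma)=n$ modulo
automorphs. Let $r(A)$ be the largest $r$ for which $A=A_0^r$ with
$A_0\in SL(2,\Z)$.

\begin{lemma}\label{orbits}
For $n\neq0$ the integer solutions of $Q(\gamma)=n$ form exactly
$2r(A)N_Q(n)$ orbits of $A^*$.
\end{lemma}

\begin{proof}
The linear maps of determinant 1 preserving $pq$ are
$(p,q)\mapsto(tp,t^{-1}q)$, $t\in\R^\times$, and they act freely away
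from the origin. The automorphs correspond to a discrete subgroup of
$\R^\times$ containing $-1$ and $\lambda$. This subgroup is therefore
$\{\pm\varepsilon^j\}$ with $\varepsilon>1$, and $\lambda=\varepsilon^r$
for some $r\geq1$. Any root of $A^*$ in $SL(2,\Z)$ commutes with $A^*$, so
it is diagonal in the coordinates $p,q$ and is an automorph. Hence
$r=r(A^*)=r(A)$, and the powers of $A^*$ have index $2r(A)$ in the
freely acting group of automorphs.
\end{proof}

\section{Eigenfunctions and their completeness}

Let us recall the separation of variables from \cite{BDV}. We have
$$
-\Delta\bigl(\chi_\gamma(w) f(z)\bigr)=\chi_\gamma(w)\,(-f''+V_\gamma f),
\qquad V_\gamma=Ep^2e^{2\mu z}+2Fpq+Gq^2e^{-2\mu z}.
$$
For $\gamma\ne0$ put $n=Q(\gamma)$ and define $\alpha=\alpha(\gamma)$ by
$e^{2\mu\alpha}=\sqrt{E/G}\,|p/q|$. Then
\begin{equation}\label{V}
V_\gamma(z)=\nu_n\cosh2\mu(z+\alpha)+\kappa nF,\qquad
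\nu_n=\kappa|n|\sqrt{EG}.
\end{equation}

The {\it modified Mathieu equation}
$-f''+\nu\cosh(2\mu z)f=\Lambda f$, $\nu>0$, has a non-zero solution in
$L_2(\R)$ exactly for a sequence of values
$\Lambda_1(\nu)<\Lambda_2(\nu)<\dots$. These solutions $f_k(z;\nu)$ are
unique up to a factor and mutually orthogonal, and we take them of norm
1. This holds for every smooth potential tending to $+\infty$
\cite[Chapter 2]{BS}, and it is all we need to know about these
functions. Put
\begin{equation}\label{levels}
f_{\gamma,k}(z)=f_k(z+\alpha(\gamma);\nu_n),\qquad
\cE_{k,n}=\Lambda_k(\nu_n)+\kappa nF .
\end{equation}
(In \cite{BDV} the last term is written as $\nu(\gamma)\cos\theta$, where
$\nu(\gamma)=\kappa n\sqrt{EG}$ and $\cos\theta=F/\sqrt{EG}$.)
Formula (\ref{V}) gives the following

\begin{prop}\label{ode}
Let $\gamma\neq0$ and $n=Q(\gamma)$. If $f\in L_2(\R)$ is a non-zero
solution of $-f''+V_\gamma f=\cE f$, then $\cE=\cE_{k,n}$ for some $k$
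and $f$ is a multiple of $f_{\gamma,k}$.
\end{prop}

For $\gamma\ne0$ and $f\in L_2(\R)$ consider the series
$$
S_\gamma f=\sum_{j\in\Z}\chi_{{A^*}^j\gamma}(w)\,f(z+j).
$$
Its terms involve different characters, so on any slab $T^2\times[t,t+1]$
they are orthogonal and
\begin{equation}\label{parseval}
\|S_\gamma f\|^2=\sum_{j\in\Z}\int_t^{t+1}|f(z+j)|^2\,\dee z
=\int_\R|f|^2\,\dee z .
\end{equation}
The substitution $(w,z)\mapsto(Aw,z+1)$ only shifts the index $j$. Thus
$S_\gamma$ is an isometry of $L_2(\R)$ into $L_2(M^3_A)$.

We call {\it formal solutions} the functions
\begin{align}
&\Phi_{[\gamma],k}=S_\gamma f_{\gamma,k}
&&\text{of level } \cE_{k,Q(\gamma)},\label{Phi}\\
&1,\quad \sqrt2\cos2\pi kz,\quad \sqrt2\sin2\pi kz
&&\text{of levels } 0,\ 4\pi^2k^2,\ 4\pi^2k^2,\label{trig}
\end{align}
where $k\ge1$ and $[\gamma]$ runs over the non-zero orbits. The choice of
$\gamma$ in its orbit does not matter, because
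$\alpha(A^*\gamma)=\alpha(\gamma)+1$. The formal solutions are
orthonormal, since $S_\gamma$ is an isometry and different orbits have
no character in common. So far they are only elements of $L_2$, and
their levels are only labels.

\begin{theorem}[{\cite[Theorem 2 and Corollary 1]{BDV}}]\label{basis}
The functions (\ref{Phi}), (\ref{trig}) are smooth eigenfunctions of
$-\Delta$, with eigenvalues equal to their levels, and they form an
orthonormal basis of $L_2(M^3_A)$.
\end{theorem}

\begin{proof}
For $\cE\in\R$ let $H_\cE$ be the space of smooth solutions of
$-\Delta\psi=\cE\psi$ on $M^3_A$, and let $K_\cE$ be the closed span of
the formal solutions of level $\cE$. We claim that $H_\cE\subset K_\cE$.

Take $\psi\in H_\cE$ and let
$a_\gamma(z)=\int_{T^2}\psi\,\overline{\chi_\gamma}\,\dee w$. Taking
Fourier coefficients in the relations $\psi(w,z)=\psi(Aw,z+1)$ and
$-\Delta\psi=\cE\psi$ we get
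$$
a_{A^*\gamma}(z)=a_\gamma(z+1),\qquad
-a_\gamma''+V_\gamma a_\gamma=\cE a_\gamma .
$$
By the first relation $a_0$ is 1-periodic, and for $\gamma\neq 0$
$$
\int_\R|a_\gamma|^2\,\dee z
=\sum_{j\in\Z}\int_0^1|a_{{A^*}^j\gamma}|^2\,\dee z\le\|\psi\|^2 .
$$
The Fourier series of $\psi$, grouped by orbits, therefore reads
$\psi=a_0+\sum_{[\gamma]\neq0}S_\gamma a_\gamma$ in $L_2$. By the second
relation every term lies in $K_\cE$: for $a_0$ because $V_0=0$, and for
the others by Proposition \ref{ode}. This proves the claim.

Now the spaces $K_\cE$ are mutually orthogonal, while their subspaces
$H_\cE$, which are finite-dimensional by compactness, already span a
dense subspace of $L_2(M_A^3)$. A vector of $K_\cE$ orthogonal to
$H_\cE$ is thus orthogonal to all eigenfunctions, so it is zero. Hence
$K_\cE=H_\cE$ for every $\cE$, which gives all the assertions.
\end{proof}

{\bf Remark.} The series (\ref{Phi}) is now the fibrewise Fourier series
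of a smooth function. So it converges absolutely and locally uniformly
with all its derivatives, although we did not need to know this.

\section{Arithmetic of the multiplicities}

By Theorem \ref{basis} and Lemma \ref{orbits} each pair $(k,n)$ with
$n\ne0$ contributes exactly $2r(A)N_Q(n)$ basis functions, all with the
eigenvalue $\cE_{k,n}$. It remains to separate different pairs. To
include the trivial part (\ref{trig}) we put $\cE_{k,0}=4\pi^2k^2$,
$k\ge0$. Call a metric {\it generic} if all the numbers $\cE_{k,n}$,
$n\in\Z$, are distinct.

\begin{theorem}[cf. {\cite[Theorem 3]{BDV}}]\label{mult}
For any $E,G>0$ the metric is generic for all but countably many $F$.
The non-generic triples $(E,F,G)$ form a meagre set of measure zero. For
a generic metric the eigenvalue of $\Phi_{[\gamma],k}$ has multiplicity
$$
m=2r(A)N_Q(n),\qquad n=Q(\gamma),
$$
and the eigenvalues $4\pi^2k^2$, $k\ge1$, have multiplicity 2.
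\end{theorem}

\begin{proof}
Fix $E$ and $G$. By (\ref{levels}) the graph of $\cE_{k,n}$ as a function
of $F$ is a straight line of slope $\kappa n$. Two such lines with the
same $n$ and different $k$ never meet, and two with different $n$ meet
at most once. This excludes only countably many $F$.

Each intersection point depends continuously on $(E,G)$, since by the
min-max principle
$\Lambda_k(\nu)\le\Lambda_k(\nu')\le(\nu'/\nu)\Lambda_k(\nu)$ for
$0<\nu\le\nu'$. So the non-generic triples lie on countably many graphs
of continuous functions $F=F(E,G)$, each of which is nowhere dense and
has measure zero. For a generic metric an eigenvalue comes from only one
pair $(k,n)$, and the multiplicities follow.
\end{proof}

Let $d$ be the discriminant of $Q$, and suppose that all primitive forms
of discriminant $d$ are $SL(2,\Z)$-equivalent. Then, as in \cite{BDV},
the multiplicity is made explicit by Dirichlet's classical formula
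\cite[Part Four, Chapter IV]{Landau}: for $n>0$ coprime to $d$
$$
N_Q(n)=\sum_{s\mid n}\left(\frac{d}{s}\right),
$$
where $\left(\frac{d}{s}\right)$ is the Kronecker symbol and $s$ runs over
the positive divisors. In this case $-Q$ is equivalent to $Q$, so
$N_Q(-n)=N_Q(n)$.

\medskip
\noindent{\bf Example.} For
$A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ we have
$Q=\pm(x^2-xy-y^2)$, $d=5$ and $r(A)=1$, and the class number is 1. The
generic multiplicity is 2 for $n=\pm1$ and 4 for $n=\pm11$. If $F=0$,
then $\cE_{k,n}=\cE_{k,-n}$ and these numbers are at least doubled. So
genericity cannot be dropped.

\section{Level spacings}

For any metric all non-zero eigenvalues have even multiplicity. Hence
asymptotically at least half of the level spacings vanish, which
already rules out the Poisson law predicted for generic integrable
systems by Berry and Tabor \cite{BT}. The argument of \cite{BDV} points
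to more, namely that almost all spacings vanish. It relies on a
Landau-type bound $O(X/\sqrt{\log X})$ for the number of values of $Q$ up
to $X$. A weaker and easier fact is sufficient.

\begin{lemma}\label{density}
The set $R$ of non-zero values of $Q$ on $\Z^2$ has density zero in $\Z$.
\end{lemma}

\begin{proof}
This is the usual sieve. Let $\ell$ be an odd prime with
$\left(\frac d\ell\right)=-1$. Then $Q$ has no non-trivial zero modulo
$\ell$, so $\ell\mid Q(\gamma)$ implies $\ell^2\mid Q(\gamma)$. Thus $R$
misses $\ell-1$ classes modulo $\ell^2$. By the Chinese remainder theorem
its upper density is at most $\prod(1-\ell^{-1}+\ell^{-2})$, taken over
any finite set of such primes. Since $Q$ has no non-trivial integer
zero, $d$ is not a square, and $\left(\frac d\cdot\right)$ is a
non-principal character. By Dirichlet's theorem the reciprocals of the
primes in any reduced residue class have an infinite sum. So the product
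can be made arbitrarily small.
\end{proof}

\begin{theorem}[cf. {\cite[Theorem 4]{BDV}}]
For all values of $E,F,G$ only $o(J)$ of the first $J$ level spacings of
$M^3_A$ are non-zero. The limiting spacing distribution is the unit mass
at zero, and in particular is not Poisson.
\end{theorem}

\begin{proof}
Since $\cosh2\mu z\ge1+2\mu^2z^2$, min-max comparison with the harmonic
oscillator gives $\Lambda_k(\nu)\ge\nu+(2k-1)\mu\sqrt{2\nu}$. As
$|F|<\sqrt{EG}$, there is $c>0$ such that
$\cE_{k,n}\ge c\,(|n|+k\sqrt{|n|})$ for all $n\neq0$ and $k\geq1$. The
number of distinct eigenvalues not exceeding $cX$ is therefore at most
$$
O(\sqrt X)+X\sum_{n\in R,\ |n|\le X}|n|^{-1/2}.
$$
For any $\delta>0$ the terms with $|n|\le\delta X$ contribute at most
$4\sqrt{\delta X}$ to the sum, and by Lemma \ref{density} the others
contribute $o(X)/\sqrt{\delta X}$. So this number is $o(X^{3/2})$. By
Weyl's law \cite[Chapter I]{Chavel} the $J$-th eigenvalue of a closed
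3-manifold, counted with multiplicity, is $O(J^{2/3})$. Hence there are
only $o(J)$ distinct values among the first $J$ eigenvalues. Zero
spacings remain zero under any unfolding of the spectrum.
\end{proof}

\section{Concluding remarks}

The proof of Theorem \ref{basis} uses very little about the Mathieu
equation: only that square-integrable solutions for different $\cE$ are
orthogonal and that we have chosen a basis of them. The arithmetic has
a separate source, formula (\ref{V}), by which potentials with the same
value of $Q$ are translates of each other. That formula needs $E,F,G$ to
be constant, and we make no claim about the metrics with periodic
coefficients mentioned in a remark in \cite[Section 6]{BDV}.

The orbits $[\gamma]$ and the integers $k$ which label our basis are
those from which the quantum monodromy is read off in \cite{BDV}. The
classical monodromy theorem of that paper is independent of the spectral
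results and has not been considered here.

\begin{thebibliography}{99}

\bibitem{ADS}
M.F. Atiyah, H. Donnelly and I.M. Singer, {\it Eta invariants, signature
defects of cusps, and values of $L$-functions.} Ann. of Math. {\bf 118}
(1983), 131--177.

\bibitem{BS}
F.A. Berezin and M.A. Shubin, {\it The Schr\"odinger Equation.} Kluwer,
Dordrecht, 1991.

\bibitem{BT}
M.V. Berry and M. Tabor, {\it Level clustering in the regular spectrum.}
Proc. Roy. Soc. London A {\bf 356} (1977), 375--394.

\bibitem{BDV}
A.V. Bolsinov, H.R. Dullin and A.P. Veselov, {\it Spectra of
$Sol$-manifolds: arithmetic and quantum monodromy.} Comm. Math. Phys.
{\bf 264} (2006), 583--611; arXiv:math-ph/0503046.

\bibitem{Brezin}
J. Brezin, {\it Harmonic Analysis on Compact Solvmanifolds.} Lecture
Notes in Math. {\bf 602}, Springer, 1977.

\bibitem{Chavel}
I. Chavel, {\it Eigenvalues in Riemannian Geometry.} Academic Press, 1984.

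\bibitem{KU}
I. Kath and O. Ungermann, {\it Spectra of sub-Dirac operators on certain
nilmanifolds.} arXiv:1311.2418.

\bibitem{Landau}
E. Landau, {\it Elementary Number Theory.} Chelsea, New York, 1958.

\bibitem{Lin}
F. Lin, {\it Monopole Floer homology and SOLV geometry.} arXiv:1812.10848.

\bibitem{Scott}
P. Scott, {\it The geometries of 3-manifolds.} Bull. London Math. Soc.
{\bf 15} (1983), 401--487.

\bibitem{VY}
A.P. Veselov and Y. Ye, {\it Quantum Bianchi-VII problem, Mathieu
functions and arithmetic.} arXiv:2212.12026.

\end{thebibliography}

\end{document}
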